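\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\bA{\mathbf A}
\def\bK{\mathbf K}
\def\bL{\mathbf L}
\def\bR{\mathbf R}
\def\bW{\mathbf W}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\lra{\longrightarrow}
\def\wt#1{\widetilde{#1}}
\def\Diff{\textnormal{Diff}}
\def\bDiff{\widetilde{\textnormal{Diff}}}
\def\Wh{\textnormal{Wh}}
\def\pt{\textnormal{pt}}
\def\bl{\textnormal{bl}}

\begin{document}

\title{On Fibering K\"ahler Manifolds\\ over Their Albanese Tori}
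\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X$ be a compact K\"ahler manifold whose fundamental group is virtually~$\Z^{2n}$.
We show that a finite \'etale cover of~$X$ fibers smoothly over its $n$-dimensional Albanese torus
if and only if the homology of the universal cover of~$X$ is finitely generated,
provided the dimension of~$X$ exceeds an explicit linear function of~$n$.
For torus targets in this range and up to isogeny, this answers a question of
Corr\^ea, Koll\'ar, Schreieder, and Wang on smoothing homology fiber bundles
over higher-dimensional bases.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
A closed manifold that fibers over a torus has an abelian cover with the homotopy type of the fiber,
and so the homology of this cover is finitely generated.
If the cover is simply connected and the dimension is large,
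the converse holds over the circle by~\cite{BrL}.
Over a torus of higher dimension, finite generation provides only a block bundle.
The obstructions to turning it into a fiber bundle come from the algebraic $K$-theory of spaces
and generally take values in infinite groups.
In this paper, we show that the formality of compact K\"ahler manifolds forces these obstructions
to vanish on a finite cover, as long as the fibers are large enough relative to the base.

\subsection{K\"ahler manifolds with homotopically finite covers}
\label{Kahler_subs0}

\noindent
We call a space \textsf{homotopically finite} if it is homotopy equivalent to a finite CW-complex.
A simply connected manifold is homotopically finite if and only if its integral homology
is finitely generated.
A proper holomorphic map~$g$ is a \textsf{$\Z$-homology fiber bundle} if all sheaves $R^ig_*\Z$
are locally constant.
A continuous map from a closed manifold will be said to \textsf{fiber} if it is homotopic
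to the projection of a $C^{\infty}$ fiber bundle.

\medskip\noindent
Koll\'ar and Pardon \cite[Question~27]{KP} asked to what extent homotopical finiteness
of the cover of a projective manifold induced by a map to an abelian variety
forces this map to be a fiber bundle.
A homological version of their question is answered affirmatively in~\cite{LMW}.
The holomorphic version is false:
Corr\^ea, Koll\'ar, Schreieder, and Wang~\cite{CKSW1} construct maps to elliptic curves that have
singular fibers even though the universal covers of their domains are homotopically finite.
These maps nevertheless fiber.
By \cite[Proposition~14]{CKSW1}, so does every $\Z$-homology fiber bundle from a complex manifold
to a Riemann surface with simply connected fibers of complex dimension at least~3.
This is used in \cite[Theorem~4]{CKSW2} to settle a topological version of the question
of~\cite{KP} over curves.
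Question~16 in~\cite{CKSW1} asks how far this smoothing statement extends to targets of higher dimension.
We are not aware of any earlier positive result of this kind for complex tori of dimension at least~2.

\begin{thm}\label{main_thm}
Let $X$ be a compact connected K\"ahler manifold of complex dimension $n\!+\!d$, with $n\!\ge\!2$,
such that $\pi_1(X)$ contains $\Z^{2n}$ as a subgroup of finite index.
Denote by $\wt{X}$ its universal cover.
Suppose
\begin{equation}\label{range_e}
d\ge 3n\!+\!1 \qquad\hbox{or}\qquad
\wt{X}~\hbox{is spin and}~~d\ge\max(n\!+\!2,5).
\end{equation}
Then, the following statements are equivalent:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{fg_it} $H_*(\wt{X};\Z)$ is finitely generated;
\item\label{fiber_it} there is a finite \'etale cover $X'\!\lra\!X$ such that
$\pi_1(X')\!\approx\!\Z^{2n}$ and the Albanese map of~$X'$ fibers.
\end{enumerate}
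\end{thm}

\begin{crl}\label{hombundle_crl}
Let $X$ be a compact connected K\"ahler manifold of complex dimension $n\!+\!d$ and
$B$ be a complex torus of dimension $n\!\ge\!2$.
Suppose $g\!:X\!\lra\!B$ is a holomorphic $\Z$-homology fiber bundle with simply connected fibers
and \eqref{range_e} holds.
Then, there is an isogeny $B'\!\lra\!B$ such that the base change
$X\!\times_B\!B'\!\lra\!B'$ of~$g$ fibers.
\end{crl}

\noindent
The restriction on the dimension disappears after taking the product with a projective space.

\begin{crl}\label{stable_crl}
Let $X$ be as in Theorem~\ref{main_thm}, but without the assumption~\eqref{range_e},
and $r\!\in\!\Z^{\ge0}$ with $r\!\ge\!3n\!+\!1\!-\!d$.
Then, $H_*(\wt{X};\Z)$ is finitely generated if and only if
there is a finite \'etale cover $X'\!\lra\!X$ such that $\pi_1(X')\!\approx\!\Z^{2n}$ and
the Albanese map of $X'\!\times\!\P^r$ fibers.
\end{crl}

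\begin{eg}\label{main_eg}
The Albanese maps in these statements need not be submersions,
as can be seen by spreading out \cite[Example~9]{CKSW1}.
Let $L$ be an ample line bundle on an abelian variety~$B$ of dimension $n\!\ge\!2$ and
$t$ be a section of~$L^6$ with smooth zero locus~$D$.
The equation $zy^2\!+\!x^3\!+\!tz^3\!=\!0$ defines a smooth hypersurface~$S$ in the bundle of lines in
$L^2\!\oplus\!L^3\!\oplus\!\cO_B$.
For an elliptic curve~$C$, let $V$ be the quotient of $S\!\times\!C$ by the automorphism which
multiplies $x$ and~$y$ by the square and the cube of a primitive sixth root of unity and
translates~$C$ by a point of order~6.
Near a point of~$D$, the map $V\!\lra\!B$ is the product of the cited example with a polydisk.
Embed $V$ into $\P^r\!\times\!B$ over~$B$, with $r\!\ge\!3n\!+\!1$, and
let $X$ be the blowup along~$V$.
By \cite[Proposition~17]{CKSW1} and the blowup invariance of~$\pi_1$,
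the Albanese map $X\!\lra\!B$ is a $\Z$-homology fiber bundle with simply connected fibers
and $D$ is its set of critical values.
By Corollary~\ref{hombundle_crl}, it fibers after an isogeny.
\end{eg}

\subsection{Formal manifolds}
\label{formal_subs0}

\noindent
The complex structure enters only through two topological consequences of the K\"ahler condition.
Fix $k\!\in\!\Z^+$ and let $T\!=\!\R^k/\Z^k$.
For $c\!\in\!\Z^+$, we denote by $\mu_c\!:T\!\lra\!T$ the multiplication by~$c$.
If $f\!:M\!\lra\!T$ is a continuous map, let $f_c\!:M_c\!\lra\!T$ be its pullback by~$\mu_c$.
Thus, $M_c$ is a finite cover of~$M$.

\begin{thm}\label{formal_thm}
Let $M$ be a closed connected smooth manifold of dimension $m\!+\!k$ with universal cover~$\wt{M}$
and $f\!:M\!\lra\!T$ be a map inducing an isomorphism on~$\pi_1$.
Suppose $H_*(\wt{M};\Z)$ is finitely generated,
the deck transformations act unipotently on $H_*(\wt{M};\Q)$, and $M$ is formal over~$\Q$.
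If either
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1_it} $m\ge\max(2k\!+\!5,3k\!+\!1)$, or
\item\label{R2_it} $\wt{M}$ is spin, $m$ is even, and $m\ge\max(k\!+\!4,10)$,
\end{enumerate}
then $f_c$ fibers for some $c\!\in\!\Z^+$.
\end{thm}

\noindent
The proof has two steps.
We first show that $M_c\!\times\!S^N$ fibers over~$T$ for some~$c$ and all large~$N$;
no restriction on~$m$ is needed here.
Formality provides a self-map of the rational homotopy type of~$M$ which covers~$\mu_2$.
The obstruction of Dwyer, Weiss, and Williams~\cite{DWW} is invariant under this map,
but we find that the relevant obstruction group has no nonzero invariant vectors rationally.
We then remove the sphere at the cost of another finite cover.

\medskip\noindent
The use of grading automorphisms to kill rational obstructions goes back to
\cite{DGMS,Su}.
The passage from~\cite{DWW} to fibering a given manifold after stabilization is developed,
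in the topological category, by Steimle~\cite{St}.
The comparison of automorphisms of a manifold with those of its product with a manifold
of nonzero Euler characteristic is the geometric transfer of Hatcher~\cite{Ha} and
Burghelea and Lashof~\cite{BuL}.
Our contribution is the weight argument of Section~\ref{stable_sec} and its combination with these tools.

\begin{rmk}\label{limits_rmk}
We do not determine whether the finite cover is necessary, and we do not bound its degree.
Unlike in \cite[Proposition~14]{CKSW1}, the resulting bundle projection is not claimed to agree
with the original map away from the singular fibers.
We also make no claim about $X$ itself outside of the range~\eqref{range_e}.
Once $n\!\ge\!d$, the identity $e^2\!=\!p_d$ for the vertical tangent bundle of a smooth fiber bundle
imposes further conditions, which our argument does not address.
The spin case of~\eqref{range_e} covers $n\!\le\!d\!-\!2$ whenever $d\!\ge\!5$.
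\end{rmk}

\subsection{Outline of the paper}
\label{outline_subs}

\noindent
Section~\ref{context_sec} collects the facts about finite covers of tori, block bundles,
and the Whitehead spectrum that are used later.
The eigenvalues of a self-map on the rational Whitehead spectrum are described in
Section~\ref{eigen_subs}.
We apply this description to formal manifolds in Section~\ref{weights_subs}
and fiber $M_c\!\times\!S^N$ in Section~\ref{sphere_subs}.
Section~\ref{destab_sec} removes the sphere and completes the proof of Theorem~\ref{formal_thm}.
The statements of Section~\ref{Kahler_subs0} are deduced from it in Section~\ref{Kahler_sec}.

\section{Topological preliminaries}
\label{context_sec}

\noindent
Section~\ref{covers_subs} shows that suitable torsion obstructions over~$T$ die in finite covers.
Sections~\ref{block_subs} and~\ref{Wh_subs} recall the parts of surgery theory and
of the algebraic $K$-theory of spaces that we need.
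All manifolds are smooth.

\subsection{Finite covers of tori}
\label{covers_subs}

\noindent
We call an abelian group~$G$ \textsf{tame} if it is torsion and its subgroup $G[c]$ of
elements killed by~$c$ is finite for every $c\!\in\!\Z^+$.
If $\bR$ is a locally constant family of spectra over~$T$,
we denote its twisted cohomology groups by $H^i(T;\bR)$.
In particular, $H^0(T;\bR)$ is the group of homotopy classes of sections.
The Postnikov truncations of~$\bR$ are denoted by $\tau_{\le j}\bR$ and~$\tau_{\ge j}\bR$.

\begin{lmm}\label{kill_lmm}
Let $G$ be a local system of tame groups on~$T$ and $j\!\ge\!1$.
Every element of $H^j(T;G)$ is annihilated by $\mu_c^*$ for some $c\!\in\!\Z^+$.
\end{lmm}

\begin{proof}
A cellular cocycle for a finite CW-structure on~$T$ takes values in the finite local system~$G[c_1]$
for some~$c_1$.
This local system becomes a constant one, $G'$, after the pullback by some~$\mu_{c_2}$.
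The homomorphism $\mu_{c_1}^*$ acts on $H^j(T;G')\!=\!H^j(T;\Z)\!\otimes\!G'$
as the multiplication by~$c_1^j$, which is zero.
\end{proof}

\begin{crl}\label{kill_crl}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{killsec_it}
Suppose the fiber~$Z$ of a fibration over~$T$ is connected and $\pi_j(Z)$ is finite abelian
for $1\!\le\!j\!\le\!k\!-\!1$.
Then, the pullback of this fibration by some~$\mu_c$ has a section.
\item\label{killspec_it}
Suppose $\bR$ is a family of spectra over~$T$ whose homotopy groups are tame and vanish in
degrees $j\!\le\!0$.
Then, every element of $H^0(T;\bR)$ is annihilated by some~$\mu_c^*$.
\end{enumerate}
\end{crl}

\begin{proof}
\ref{killsec_it} The obstruction to lifting a section through the $j$-th stage of the
Moore--Postnikov tower lies in $H^{j+1}(T;\pi_j(Z))$, with local coefficients.
Lemma~\ref{kill_lmm} removes it for $j\!=\!1,\ldots,k\!-\!1$ in turn.
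The remaining obstruction groups vanish because $\dim T\!=\!k$.

\medskip\noindent
\ref{killspec_it} If the image of an element in $H^0(T;\tau_{\le j-1}\bR)$ vanishes,
then its image in $H^0(T;\tau_{\le j}\bR)$ comes from $H^j(T;\pi_j\bR)$.
We apply Lemma~\ref{kill_lmm} for $j\!=\!1,\ldots,k$ in turn.
The claim follows because $H^0(T;\bR)$ injects into $H^0(T;\tau_{\le k}\bR)$.
\end{proof}

\subsection{Block bundles}
\label{block_subs}

\noindent
For a compact manifold~$W$, let $\Diff(W)$ and $\bDiff(W)$ be its groups of diffeomorphisms and
of block diffeomorphisms relative to the boundary.
We denote by $Q(W)$ the homotopy fiber of
$$B\Diff(W)\lra B\bDiff(W).$$
It is connected.
If $F$ is a closed manifold, the homotopy classes of maps from~$T$ to $B\bDiff(F)$ correspond to
the concordance classes of smooth block bundles with fiber~$F$ over a smooth triangulation of~$T$;
see \cite{BLR} and \cite[Section~2]{ERW}.
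Such a block bundle is concordant to a fiber bundle if and only if its classifying map
lifts to~$B\Diff(F)$.

\medskip\noindent
The next statement is the torus case of Quinn's fibering theorem~\cite{Qu};
see also \cite[Chapter~3]{BLR}.
We recall how it follows from blocked surgery.

\begin{prp}\label{block_prp}
Let $M$ be a closed connected orientable manifold of dimension $m\!+\!k$, with $m\!\ge\!6$,
and $f\!:M\!\lra\!T$ be a map inducing an isomorphism on~$\pi_1$.
Suppose $H_*(\wt{M};\Z)$ is finitely generated.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{blockex_it} The map $f$ is homotopic to the projection of a smooth block bundle
whose fiber is a closed simply connected $m$-manifold.
\item\label{blockun_it} Any two smooth block bundles with total space~$M$ and
with projections homotopic to~$f$ are concordant.
\end{enumerate}
\end{prp}

\begin{proof}
Let $E\!\lra\!T$ be the fibration associated with~$f$.
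Its fiber is homotopy equivalent to~$\wt{M}$ and is thus simply connected and homotopically finite.
By~\cite{Gt}, it is a Poincar\'e complex of dimension~$m$.
Let $\cS^{\bl}$ be the set of concordance classes of smooth block bundles over~$T$
with a blockwise homotopy equivalence to~$E$.
Let $\cS(M)$ and $\cN(M)$ be the smooth structure set and the set of smooth normal invariants of~$M$.
By~\cite{Qu}, passing to total spaces maps the blocked surgery sequence
to the ordinary one:
$$\begin{array}{ccccccc}
H_{m+k+1}(T;\bL)&\lra&\cS^{\bl}&\lra&\cN(M)&\lra&H_{m+k}(T;\bL)\\
\downarrow&&\downarrow&&\|&&\downarrow\\
L_{m+k+1}(\Z[\Z^k])&\lra&\cS(M)&\lra&\cN(M)&\lra&L_{m+k}(\Z[\Z^k]).
\end{array}$$
Here $\bL$ is the periodic $L$-spectrum of~$\Z$ and the outer vertical arrows are the assembly maps.
The groups on the left act on the structure sets, and their orbits are the fibers of the maps to~$\cN(M)$.
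In both rows, the stabilizer of a structure with total space~$M'$ is the image of
the normal invariants of $M'\!\times\![0,1]$ relative to the boundary.

\medskip\noindent
The assembly maps are isomorphisms by~\cite{Sh}.
Thus, $\cS^{\bl}\!\lra\!\cS(M)$ is a bijection.
Since the Whitehead group of~$\Z^k$ vanishes~\cite{BHS}, all $h$-cobordisms involved are products.
The two claims say that the class of the identity of~$M$ has at least one and
at most one preimage, respectively.
\end{proof}

\subsection{The Whitehead spectrum}
\label{Wh_subs}

\noindent
For a space~$F$, let $\bA(F)$ be Waldhausen's $A$-theory spectrum.
We view it as the connective $K$-theory of the compact local systems of spectra on~$F$.
The cofiber of the assembly map
$$\Sigma^{\infty}F_+\lra\bA(F)$$
is the \textsf{smooth Whitehead spectrum} $\Wh(F)$.
The assembly map is split injective on the homotopy groups;
see \cite{Wa,WJR}.
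If $F$ is simply connected and homotopically finite, then
$\pi_j\Wh(F)$ vanishes for $j\!\le\!1$ and is finitely generated for all~$j$ by~\cite{Dw}.

\medskip\noindent
If $F$ is homotopically finite, the constant local system with value the sphere spectrum is compact
and so determines a point of~$\bA(F)$.
This point is natural with respect to homotopy equivalences.
A fibration $p\!:E\!\lra\!T$ with homotopically finite fibers therefore determines a class
$$w(p)\in H^0\big(T;\Wh_p\big),$$
where $\Wh_p$ is the family of the spectra $\Wh(E_b)$ with $b\!\in\!T$.
This class commutes with base change.
We use the following form of the converse Riemann--Roch theorem.

\begin{thm}[{\cite[Section~12]{DWW}}]\label{DWW_thm}
If $w(p)\!=\!0$, then $p$ is fiber homotopy equivalent to a smooth fiber bundle whose fibers are
compact manifolds, possibly with boundary.
\end{thm}

\section{Fibering after a product with a sphere}
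\label{stable_sec}

\noindent
Section~\ref{eigen_subs} expresses the rationalization of $\Wh(F)$ in terms of the rational
homotopy type of~$F$ and locates the eigenvalues of a self-map on it.
In Section~\ref{weights_subs}, we deduce that the class $w(p)$ of a formal manifold is torsion.
The geometric consequence is drawn in Section~\ref{sphere_subs}.

\subsection{Eigenvalues on the Whitehead spectrum}
\label{eigen_subs}

\noindent
For a space~$F$, let $\bK(F)$ be the rationalization of the connective $K$-theory of
the compact local systems of chain complexes of $\Q$-vector spaces on~$F$.
If $F$ is connected, these local systems are the perfect modules over $C_*(\Omega F;\Q)$.
We denote by $\bW(F)$ the cofiber of the rationalized assembly map
$$(\Sigma^{\infty}F_+)_{\Q}\lra\bK(F).$$
Tensoring with~$\Q$ induces natural maps $\bA(F)\!\lra\!\bK(F)$ and $\Wh(F)\!\lra\!\bW(F)$.

\medskip\noindent
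For the rest of this subsection, $F$ is simply connected and homotopically finite,
and $\rho\!:F\!\lra\!F_{\Q}$ is its rationalization.
By~\cite{Wa}, $\bA(F)$ is rationally equivalent to the $K$-theory of the simplicial group ring
$\Z[\Omega F]$.
Goodwillie's theorem~\cite{Go}, applied to the augmentations of $\Z[\Omega F]$ and $\Q[\Omega F]$,
then gives isomorphisms
\begin{equation}\label{Good_e}\begin{split}
\pi_j\bA(F)\!\otimes\!\Q&\approx \big(K_j(\Z)\!\otimes\!\Q\big)\oplus
\wt{HC}_{j-1}\big(C_*(\Omega F;\Q)\big),\\
\pi_j\bK(F)&\approx \big(K_j(\Q)\!\otimes\!\Q\big)\oplus
\wt{HC}_{j-1}\big(C_*(\Omega F;\Q)\big);
\end{split}\end{equation}
see also~\cite{Bu}.
Here $\wt{HC}$ is the reduced cyclic homology.
These isomorphisms are compatible with each other.
The second also holds for~$F_{\Q}$ and is natural with respect to based maps.

\begin{lmm}\label{rational_lmm}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
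\item\label{rat1_it} The map $\rho$ induces an equivalence between the categories of local systems
of rational chain complexes on $F$ and on~$F_{\Q}$, which identifies the two constant local systems~$\Q$.
In particular, $\bW(F)\!\approx\!\bW(F_{\Q})$.
\item\label{rat2_it} The natural map identifies $\Wh(F)_{\Q}$ with $\tau_{\ge2}\bW(F)$.
The only other nonzero homotopy group of $\bW(F)$ is
$$\pi_1\bW(F)=\pi_1\bW(\pt)=\Q^*\!\otimes\!\Q\,.$$
\end{enumerate}
\end{lmm}

\begin{proof}
\ref{rat1_it} Since $F$ is simply connected, $\Omega\rho$ is an isomorphism on the rational homology.
The pullback~$\rho^*$ and its left adjoint are thus inverse equivalences.
The former takes the constant local system to the constant local system.

\medskip\noindent
\ref{rat2_it} By the localization sequence and the finiteness of the higher $K$-groups of finite fields,
$$K_j(\Z)\!\otimes\!\Q\lra K_j(\Q)\!\otimes\!\Q$$
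is an isomorphism for $j\!\neq\!1$.
For $j\!=\!1$, its domain is zero and its target is $\Q^*\!\otimes\!\Q$.
The claim now follows from~\eqref{Good_e}, the injectivity of the assembly map,
and the vanishing of $\pi_j\Wh(F)$ for $j\!\le\!1$.
\end{proof}

\begin{lmm}\label{eigen_lmm}
Let $h$ be a self-map of~$F_{\Q}$ and $j\!\ge\!2$.
The vector space $\pi_j\bW(F_{\Q})$ is finite-dimensional.
Every eigenvalue of $h_*$ on it is either~$1$ or a product $\lambda_1\!\cdots\!\lambda_r$
such that $\lambda_i$ is an eigenvalue of $h_*$ on $H_{a_i}(F;\Q)$ and
\begin{equation}\label{eigen_e}
r\ge2, \qquad a_1,\ldots,a_r\ge2, \qquad a_1+\ldots+a_r=j+r-1.
\end{equation}
\end{lmm}

\begin{proof}
We can assume that $h$ preserves a base point.
The first summand in the second line of~\eqref{Good_e} is finite-dimensional by~\cite{Bo}
and $h$ acts trivially on it.
The assembly map sends $H_j(F;\Q)$ injectively and equivariantly into the second summand,
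which we denote by~$U_j$.
It thus remains to consider the quotient $U_j/H_j(F;\Q)$.

\medskip\noindent
The algebra $C_*(\Omega F;\Q)$ has a tensor algebra model $(\bigoplus_{r\ge0}V^{\otimes r},\partial)$ with
$$V_{a-1}=H_a(F;\Q)\quad\forall~a\!\ge\!2, \qquad V_0=\{0\}.$$
For example, one can take the enveloping algebra of the minimal Quillen model;
see \cite[Part~IV]{FHT}.
The map~$h$ is modeled by an endomorphism of this algebra whose linear part is~$h_*$.
By~\cite{FT}, the reduced cyclic homology of such an algebra is naturally the homology of
the quotient of its augmentation ideal by the span of the graded commutators.
Thus, $U_j$ is a subquotient of the degree $j\!-\!1$ part of
\begin{equation}\label{words_e}
\bigoplus_{r\ge1}\big(V^{\otimes r}\big)_{\Z/r}\,.
\end{equation}
This part is finite-dimensional.

\medskip\noindent
The endomorphism modeling~$h$ preserves the decreasing filtration of~\eqref{words_e} by the word length~$r$.
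It acts on the $r$-th graded piece by~$h_*^{\otimes r}$.
Let $P_r$ be its characteristic polynomial on the degree $j\!-\!1$ part of this piece.
The characteristic polynomial of $h_*$ on~$U_j$ divides $\prod_{r\ge1}P_r$, and
$P_1$ is the characteristic polynomial of~$h_*$ on $V_{j-1}\!=\!H_j(F;\Q)$.
Therefore, the characteristic polynomial on $U_j/H_j(F;\Q)$ divides $\prod_{r\ge2}P_r$.
A word in homology classes of degrees $a_1,\ldots,a_r$ has degree $a_1\!+\!\ldots\!+\!a_r\!-\!r$.
Setting this equal to $j\!-\!1$, we obtain~\eqref{eigen_e}.
\end{proof}

\subsection{Formality and weights}
\label{weights_subs}

\noindent
In Sections~\ref{weights_subs} and~\ref{sphere_subs}, $M$ and $f$ are as in Theorem~\ref{formal_thm},
but neither \ref{R1_it} nor~\ref{R2_it} is assumed.
Let $p\!:E\!\lra\!T$ be the fibration associated with~$f$ and $F\!\simeq\!\wt{M}$ be its fiber over~$0$.
We denote by $p'\!:E'\!\lra\!T$ the fiberwise rationalization of~$p$; its fiber is~$F_{\Q}$.
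We abbreviate $\mu_2$ as~$\mu$.

\begin{lmm}\label{selfmap_lmm}
There is a fiber homotopy equivalence $\phi\!:E'\!\lra\!\mu^*E'$ over~$T$ with the following property.
Every eigenvalue on $H_a(F;\Q)$ of the restriction $\phi_F\!:F_{\Q}\!\lra\!F_{\Q}$ of~$\phi$
to the fibers over~$0$ is of the form~$2^u$ with $u\!\ge\!a$.
\end{lmm}

\begin{proof}
The group $\pi_1(E')\!=\!\Z^k$ acts nilpotently on the integral homology of
the universal cover~$F_{\Q}$ of~$E'$.
Thus, $E'$ is a nilpotent space; see \cite[Section~II.2]{HMR}.
Let $M_{\Q}$ be its rationalization.
The map $E'\!\lra\!M_{\Q}$ is an isomorphism on~$\pi_a$ for $a\!\ge\!2$ and
is the inclusion $\Z^k\!\subset\!\Q^k$ on~$\pi_1$.
Therefore, $E'$ is the homotopy pullback of
\begin{equation}\label{pullback_e}
M_{\Q}\lra K(\Q^k,1)\longleftarrow T.
\end{equation}

\noindent
The map $M\!\lra\!M_{\Q}$ is an isomorphism on the rational cohomology,
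and so the two spaces have the same minimal model.
Since $M$ is formal, this is the bigraded model $(\Lambda Z,\textnormal{d})$ of the algebra $H^*(M;\Q)$;
see \cite[Section~3]{HS}.
Its generators in degree~$a$ split as $Z^a\!=\!\bigoplus_{s\ge0}Z^a_s$.
The differential raises $a$ by~1 and lowers $s$ by~1, and
the cohomology is concentrated in the lower degree $s\!=\!0$.
The multiplication by $2^{a+s}$ on $Z^a_s$ thus extends to an automorphism of the model.
As $M_{\Q}$ is nilpotent and of finite rational type, this automorphism is realized by
a based self-equivalence $\phi_M$ of~$M_{\Q}$; see \cite{Su,BG}.

\medskip\noindent
The map $\phi_M$ acts by~2 on $H^1(M;\Q)$ and thus on $\pi_1(M_{\Q})\!=\!\Q^k$.
Along with~$\mu$, it defines a self-map of the diagram~\eqref{pullback_e}.
The induced self-map of~$E'$ covers~$\mu$ and is an equivalence on the fibers;
this gives~$\phi$.
The eigenvalues of~$\phi_F$ on $\pi_a(F_{\Q})\!=\!(Z^a)^*$, with $a\!\ge\!2$,
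are the numbers~$2^{a+s}$.
The minimal model of~$F_{\Q}$ is generated by the duals of these groups.
Every eigenvalue of~$\phi_F$ on $H^a(F;\Q)$ is therefore a product of such numbers for generators
of total degree~$a$.
\end{proof}

\begin{prp}\label{vanish_prp}
The image of $w(p)$ in $H^0(T;(\Wh_p)_{\Q})$ is zero.
\end{prp}

\begin{proof}
Let $\cW$ be the family of the spectra $\bW(E'_b)$ with $b\!\in\!T$.
By Lemma~\ref{rational_lmm}, $(\Wh_p)_{\Q}$ is identified with $\cW^+\!\equiv\!\tau_{\ge2}\cW$,
and there is an exact sequence
\begin{equation}\label{low_e}
H^0\big(T;\Q^*\!\otimes\!\Q\big)\stackrel{\delta}{\lra} H^0(T;\cW^+)\lra H^0(T;\cW).
\end{equation}
The coefficient system in the first term is constant, and $\phi$ acts trivially on it.
Let $w^+$ and $w_{\Q}$ be the images of~$w(p)$ in the second and third terms.
By Lemma~\ref{rational_lmm}\ref{rat1_it}, $w_{\Q}$ is the section determined by
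the constant local systems~$\Q$ on the fibers of~$p'$.
This description commutes with base change and with fiber homotopy equivalences, and so
\begin{equation}\label{invar_e}
\phi_*w_{\Q}=\mu^*w_{\Q}\in H^0(T;\mu^*\cW).
\end{equation}

\noindent
For $j\!\ge\!2$, let $G_j$ be the local system $\pi_j\cW$.
The monodromy of~$p$ acts unipotently on $H_*(F;\Q)$.
By Lemma~\ref{eigen_lmm}, $G_j$ is thus of finite rank and has unipotent monodromy.
Filter $G_j$ by its invariants, the invariants of the quotient, and so on.
This filtration is finite and its graded pieces are constant.
A unipotent operator over~$\Q$ has the same fixed vectors as its square.
The corresponding filtration of $\mu^*G_j$ is thus the pullback of the filtration of~$G_j$,
and $\phi_*\!:G_j\!\lra\!\mu^*G_j$ respects the two filtrations.

\medskip\noindent
If $G$ is a constant system of $\Q$-vector spaces, $\mu^*$ acts on $H^i(T;G)$
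as the multiplication by~$2^i$.
From the long exact sequences of the above filtrations and of the Postnikov tower,
we conclude that $\mu^*$ is an isomorphism on the cohomology with coefficients in~$\cW$, $\cW^+$,
their truncations, and all steps of the filtrations.
On each of these groups, we can thus define
$$\Psi=(\mu^*)^{-1}\!\circ\!\phi_*\,.$$
These endomorphisms commute with the maps in the long exact sequences.

\medskip\noindent
The vector space $H^0(T;\cW^+)$ has a finite $\Psi$-invariant filtration whose graded pieces are
subquotients of the spaces $H^j(T;\Q)\!\otimes\!G$, where $2\!\le\!j\!\le\!k$ and
$G$ is a graded piece of~$G_j$.
In particular, it is finite-dimensional, and every eigenvalue of~$\Psi$ on it is
of the form $2^{-j}\lambda$ for an eigenvalue~$\lambda$ of $\phi_{F*}$ on $\pi_j\bW(F_{\Q})$.
By Lemmas~\ref{eigen_lmm} and~\ref{selfmap_lmm},
$$\lambda=1 \qquad\hbox{or}\qquad \lambda=2^u~~\hbox{with}~~u\ge j\!+\!r\!-\!1>j.$$
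In either case, $2^{-j}\lambda\!\neq\!1$.
Thus, $\Psi\!-\!1$ is invertible on $H^0(T;\cW^+)$.

\medskip\noindent
By~\eqref{invar_e} and~\eqref{low_e}, $(\Psi\!-\!1)w^+$ lies in the image of~$\delta$.
Since $\Psi$ is the identity on the domain of~$\delta$, it follows that $(\Psi\!-\!1)^2w^+\!=\!0$.
Therefore, $w^+\!=\!0$.
\end{proof}

\subsection{The stable fiber bundle}
\label{sphere_subs}

\noindent
A torsion element of a twisted cohomology group need not die in a finite cover.
The vanishing of the low homotopy groups of~$\Wh(F)$ ensures that $w(p)$ does.

\begin{prp}\label{sphere_prp}
There exists $c\!\in\!\Z^+$ such that the composition of~$f_c$ with the projection
$M_c\!\times\!S^N\!\lra\!M_c$ fibers for all sufficiently large~$N$.
\end{prp}

\begin{proof}
Let $\bR$ be the fiber of $\Wh_p\!\lra\!(\Wh_p)_{\Q}$.
By Proposition~\ref{vanish_prp}, $w(p)$ comes from $H^0(T;\bR)$.
The homotopy groups of~$\bR$ fit into the exact sequences
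$$0\lra \pi_{j+1}\Wh(F)\!\otimes\!\Q/\Z\lra\pi_j\bR\lra
\textnormal{Tors}\big(\pi_j\Wh(F)\big)\lra0.$$
They are tame because the groups $\pi_j\Wh(F)$ are finitely generated.
They vanish for $j\!\le\!0$ because $\pi_j\Wh(F)$ vanishes for $j\!\le\!1$.
By Corollary~\ref{kill_crl}\ref{killspec_it}, $\mu_c^*w(p)\!=\!0$ for some~$c$.
Theorem~\ref{DWW_thm} then provides a smooth bundle $\pi\!:W\!\lra\!T$ of compact manifolds and
a homotopy equivalence $e\!:M_c\!\lra\!W$ with $\pi\!\circ\!e\!\simeq\!f_c$.

\medskip\noindent
For every large~$N$, there is a vector bundle~$\xi$ over~$W$ of rank at least~3 such that
$$e^*(TW\!\oplus\!\xi)\approx TM_c\oplus\R^{N+1}.$$
Let $W'$ be the disk bundle of~$\xi$, with its corners rounded fiberwise over~$T$.
It is again a smooth bundle of compact manifolds over~$T$.
As the rank of~$\xi$ is at least~3, the inclusion $\partial W'\!\subset\!W'$
is an isomorphism on~$\pi_1$.

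\medskip\noindent
If $N\!>\!\dim M\!+\!5$, then $e$ is homotopic to an embedding into the interior of~$W'$.
Its normal bundle is stably trivial and of rank exceeding $\dim M$, and so is trivial.
By excision in the universal covers and Poincar\'e duality,
the complement of an open tubular neighborhood is an $h$-cobordism from $M_c\!\times\!S^N$
to~$\partial W'$.
It is a product by the $s$-cobordism theorem and~\cite{BHS}.
Thus, $\partial W'$ is diffeomorphic to $M_c\!\times\!S^N$, and the bundle projection
$\partial W'\!\lra\!T$ lies in the required homotopy class.
\end{proof}

\section{Removing the sphere}
\label{destab_sec}

\noindent
Section~\ref{transfer_subs} compares the spaces $Q(F)$ and $Q(F\!\times\!S^N)$ for even~$N$.
We combine this comparison with Propositions~\ref{block_prp} and~\ref{sphere_prp}
in Section~\ref{formalpf_subs}.

\subsection{The geometric transfer}
\label{transfer_subs}

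\noindent
Let $I\!=\![0,1]$.
For a compact manifold~$W$, the \textsf{concordance group} $C(W)$ consists of
the diffeomorphisms of $W\!\times\!I$ that restrict to the identity near
$W\!\times\!\{0\}\cup\partial W\!\times\!I$.
We denote by $\cC(W)$ the homotopy colimit of the stabilization maps
$$\sigma\!:C(W)\lra C(W\!\times\!I).$$
We call a map \textsf{rationally $\kappa$-connected} if it is a rational isomorphism on~$\pi_q$
for $q\!<\!\kappa$ and a rational epimorphism on~$\pi_{\kappa}$.
The following results will be used.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{Cerf_it}
If $W$ is simply connected and $\dim W\!\ge\!6$, then $C(W)$ is connected~\cite{Ce}.
\item\label{Igusa_it}
If $\dim W\!\ge\!\max(2\kappa\!+\!7,3\kappa\!+\!4)$, then $\sigma$ is $\kappa$-connected~\cite{Ig}.
\item\label{GKK_it}
If $W$ is simply connected and spin and $\dim W\!\ge\!10$, then $\sigma$ is rationally
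$(\dim W\!-\!5)$-connected.
This is contained in the determination of the rational stable range of such manifolds in~\cite{GKK},
which builds on the case of disks~\cite{KRW}.
\item\label{WJR_it}
There are isomorphisms $\pi_q\cC(W)\!\approx\!\pi_{q+2}\Wh(W)$ by~\cite{WJR}.
The functor $\cC$ is a homotopy functor, and it takes an $s$-connected map, with $s\!>\!2$,
to an $(s\!-\!2)$-connected one; see \cite[Section~1]{Ha}.
\item\label{product_it}
Let $P$ be a closed connected manifold and $t\!:C(W)\!\lra\!C(W\!\times\!P)$ be
the product with the identity of~$P$.
On the homotopy groups, the composition of~$t$ with the stabilization equals $\chi(P)$ times
the composition
$$C(W)\lra\cC(W)\lra\cC(W\!\times\!P)$$
induced by the inclusion of a point into~$P$; see \cite[Appendix~I]{Ha} and~\cite{BuL}.
\end{enumerate}

\noindent
The restriction of a concordance to $W\!\times\!\{1\}$ has kernel $\Diff(W\!\times\!I)$.
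The same holds for the block concordances, which form a contractible group.
This gives a homotopy fibration
\begin{equation}\label{Hatcher_e}
Q(W\!\times\!I)\lra BC(W)\lra Q(W);
\end{equation}
see \cite[Section~2]{Ha}.
It is compatible with taking products with a closed manifold.

\begin{prp}\label{transfer_prp}
Let $F$ be a closed simply connected manifold of dimension~$m$.
Suppose either \ref{R1_it} holds or \ref{R2_it} holds with $F$ in place of~$\wt{M}$.
If $N$ is even and sufficiently large, then the homotopy fiber~$Z$ of the product map
$$Q(F)\lra Q(F\!\times\!S^N)$$
is connected and $\pi_j(Z)$ is finite abelian for $1\!\le\!j\!\le\!k\!-\!1$.
\end{prp}

\begin{proof}
For $i\!\in\!\Z^{\ge0}$, let $W_i\!=\!F\!\times\!I^i$.
Denote by $Y_i$ and $Z_i$ the homotopy fibers of the product maps
$$BC(W_i)\lra BC(W_i\!\times\!S^N) \qquad\hbox{and}\qquad Q(W_i)\lra Q(W_i\!\times\!S^N),$$
respectively.
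By~\ref{Cerf_it} and~\eqref{Hatcher_e}, all four spaces above are simply connected.
Thus, $Y_i$ and $Z_i$ are connected and have abelian fundamental groups.
By~\eqref{Hatcher_e}, there are exact sequences
\begin{equation}\label{induct_e}
\pi_j(Y_i)\lra\pi_j(Z_i)\lra\pi_{j-1}(Z_{i+1}).
\end{equation}

\noindent
By~\ref{Igusa_it} and~\ref{WJR_it}, we can choose $N$ so large that both maps
\begin{equation}\label{largeN_e}
C(W_i\!\times\!S^N)\lra\cC(W_i\!\times\!S^N)\longleftarrow\cC(W_i)
\end{equation}
are isomorphisms on~$\pi_q$ for all $q\!\le\!k$ and all~$i$.
The map $C(W_i)\!\lra\!\cC(W_i)$ is $(k\!-\!1)$-connected by~\ref{Igusa_it} in the case~\ref{R1_it}.
It is rationally $(k\!-\!1)$-connected by~\ref{GKK_it} in the case~\ref{R2_it}.
Since $\chi(S^N)\!=\!2$, \ref{product_it} implies that
$$t\!:C(W_i)\lra C(W_i\!\times\!S^N)$$
is rationally $(k\!-\!1)$-connected.
Thus, $\pi_j(Y_i)$ is torsion for all $j\!\le\!k\!-\!1$ and all~$i$.
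By~\eqref{induct_e} and induction on~$j$, so is $\pi_j(Z_i)$.
It remains to show that the groups $\pi_j(Z)$, with $Z\!=\!Z_0$, are finitely generated in this range.

\medskip\noindent
Suppose \ref{R1_it} holds and $j\!\le\!k\!-\!1$.
The outer terms in the exact sequence
$$\pi_jC(W_i\!\times\!S^N)\lra\pi_j(Y_i)\lra\pi_{j-1}C(W_i)$$
are then in the stable range.
They are finitely generated by~\ref{WJR_it} and~\cite{Dw}.
Thus, $\pi_j(Y_i)$ is finite, and the induction based on~\eqref{induct_e} shows that $\pi_j(Z_i)$ is finite.

\medskip\noindent
Suppose \ref{R2_it} holds.
Both $F$ and $F\!\times\!S^N$ are closed simply connected manifolds of even dimension at least~6.
For every such manifold~$F'$, the higher homotopy groups of $B\Diff(F')$ are finitely generated
by~\cite{BKK}.
The same holds for $B\bDiff(F')$ by the surgery exact sequence and the finite generation of
the higher homotopy groups of the space of self-equivalences of~$F'$.
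Therefore, the homotopy groups of $Q(F)$, $Q(F\!\times\!S^N)$, and $Z$ are finitely generated.
\end{proof}

\subsection{Proof of Theorem~\ref{formal_thm}}
\label{formalpf_subs}

\noindent
Choose $c$ as in Proposition~\ref{sphere_prp}.
Its conclusion persists if $c$ is replaced by a multiple.
We can thus assume that $c$ is even, so that $M_c$ is orientable.
By Proposition~\ref{block_prp}\ref{blockex_it}, $f_c$ is homotopic to the projection of a smooth
block bundle whose fiber is a closed simply connected $m$-manifold~$F$.
Let
$$\beta\!:T\lra B\bDiff(F)$$
be its classifying map.
The manifold~$F$ embeds into~$\wt{M}$ with trivial normal bundle,
and so $F$ is spin in the case~\ref{R2_it}.

\medskip\noindent
Fix an even~$N$ which is large enough for Propositions~\ref{sphere_prp} and~\ref{transfer_prp}.
The manifold $M_c\!\times\!S^N$ is then the total space of two block bundles over~$T$
with homotopic projections.
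One is the product of the above block bundle with~$S^N$.
The other is the fiber bundle of Proposition~\ref{sphere_prp}.
By Proposition~\ref{block_prp}\ref{blockun_it}, they are concordant.
Thus, the composition of~$\beta$ with the product map
$B\bDiff(F)\!\lra\!B\bDiff(F\!\times\!S^N)$ lifts to $B\Diff(F\!\times\!S^N)$.
Equivalently, $\beta$ lifts to a map~$\beta'$ from~$T$ to the homotopy pullback
$$\mathcal P\equiv B\bDiff(F)\times_{B\bDiff(F\times S^N)}B\Diff(F\!\times\!S^N).$$

\noindent
The homotopy fiber of the natural map $B\Diff(F)\!\lra\!\mathcal P$ is the space~$Z$ of
Proposition~\ref{transfer_prp}.
We apply Corollary~\ref{kill_crl}\ref{killsec_it} to the pullback of this fibration by~$\beta'$.
It gives $c'\!\in\!\Z^+$ such that $\beta'\!\circ\!\mu_{c'}$, and thus $\beta\!\circ\!\mu_{c'}$,
lifts to~$B\Diff(F)$.

\medskip\noindent
The block bundle classified by $\beta\!\circ\!\mu_{c'}$ has total space $M_{cc'}$ and
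projection homotopic to~$f_{cc'}$.
It is concordant to a smooth fiber bundle.
The total space of the concordance is an $h$-cobordism with fundamental group~$\Z^k$,
and so is a product.
Thus, the total space of this fiber bundle is diffeomorphic to~$M_{cc'}$,
compatibly up to homotopy with the two maps to~$T$.
We conclude that $f_{cc'}$ fibers.

\section{Applications to K\"ahler manifolds}
\label{Kahler_sec}

\noindent
In Section~\ref{monodr_subs}, we verify the hypotheses of Theorem~\ref{formal_thm}
for a finite cover of a K\"ahler manifold.
The remaining statements of the introduction are established in Section~\ref{mainpf_subs}.

\subsection{The deck transformations}
\label{monodr_subs}

\noindent
Let $X$ be a compact K\"ahler manifold.
For a character $\theta$ of $\pi_1(X)$, denote by $\C_{\theta}$ the associated local system.
By~\cite{Wg}, the set of~$\theta$ with $H^i(X;\C_{\theta})\!\neq\!\{0\}$ is
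a finite union of translates of subtori by torsion characters, for every~$i$.
The next lemma is a standard consequence; see~\cite{BLW} for the case of infinite cyclic covers.

\begin{lmm}\label{monodr_lmm}
Let $X$ be a compact connected K\"ahler manifold and $f\!:X\!\lra\!T$ be a map inducing
an isomorphism on~$\pi_1$.
Suppose $H_*(\wt{X};\Q)$ is finite-dimensional.
Then, there exists $c\!\in\!\Z^+$ such that $\pi_1(X_c)$ acts unipotently on $H_*(\wt{X};\Q)$.
Furthermore, $X_c$ is formal over~$\Q$.
\end{lmm}

\begin{proof}
Let $\Theta$ be the finite set of the joint eigenvalues of $\Z^k$ on $H^*(\wt{X};\C)$.
For each character~$\theta$, there is a spectral sequence
$$E_2^{a,b}=H^a\big(\Z^k;H^b(\wt{X};\C)\!\otimes\!\C_{\theta}\big)
\quad\Longrightarrow\quad H^{a+b}(X;\C_{\theta}).$$
Its $b$-th row vanishes unless $\theta^{-1}$ is a joint eigenvalue on $H^b(\wt{X};\C)$.
If $\theta^{-1}\!\in\!\Theta$ and $b$ is the smallest degree in which it occurs,
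then $E_2^{0,b}$ is nonzero and survives.
Thus, $H^*(X;\C_{\theta})\!\neq\!\{0\}$ if and only if $\theta^{-1}\!\in\!\Theta$.
As $\Theta$ is finite, it consists of torsion characters by~\cite{Wg}.
We take $c$ to be a common multiple of their orders.
The manifold~$X_c$ is compact K\"ahler.
It is thus formal over~$\R$ by~\cite{DGMS} and over~$\Q$ by \cite[Theorem~12.1]{Su}.
\end{proof}

\subsection{Proof of Theorem~\ref{main_thm} and its corollaries}
\label{mainpf_subs}

\begin{proof}[{\bf{\emph{Proof of Theorem~\ref{main_thm}}}}]
If $\pi_1(X')\!\approx\!\Z^{2n}$, the Albanese map of~$X'$ induces an isomorphism on~$\pi_1$.
If \ref{fiber_it} holds, $\wt{X}$ is thus homotopy equivalent to the compact fiber.
This gives~\ref{fg_it}.

\medskip\noindent
Suppose \ref{fg_it} holds.
After passing to a finite \'etale cover, we can assume that $\pi_1(X)\!\approx\!\Z^{2n}$.
Let $f$ be the Albanese map, $k\!=\!2n$, and $m\!=\!2d$.
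For every~$c$, $f_c$ is the Albanese map of~$X_c$.
By Lemma~\ref{monodr_lmm}, we can also assume that $X$ is formal and
that its deck transformations act unipotently on $H_*(\wt{X};\Q)$.
If $d\!\ge\!3n\!+\!1$, then
$$m\ge 6n\!+\!2\ge\max(4n\!+\!5,6n\!+\!1)=\max(2k\!+\!5,3k\!+\!1),$$
because $n\!\ge\!2$; this is~\ref{R1_it}.
The second alternative in~\eqref{range_e} is~\ref{R2_it}.
Theorem~\ref{formal_thm} now gives~\ref{fiber_it}.
\end{proof}

\begin{proof}[{\bf{\emph{Proof of Corollary~\ref{hombundle_crl}}}}]
Since the fibers of~$g$ are simply connected, $g$ induces an isomorphism on~$\pi_1$ by~\cite{Sm}.
Thus, $\wt{X}\!=\!X\!\times_B\!\C^n$.
The sheaves $R^ig_*\Z$ become constant over~$\C^n$.
By the Leray spectral sequence, $\wt{X}$ then has the cohomology of a fiber of~$g$,
and so its homology is finitely generated.
We apply Lemma~\ref{monodr_lmm} and Theorem~\ref{formal_thm} with $f\!=\!g$, as in the previous proof.
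The isogeny is the multiplication by a positive integer.
\end{proof}

\begin{proof}[{\bf{\emph{Proof of Corollary~\ref{stable_crl}}}}]
The K\"ahler manifold $X\!\times\!\P^r$ satisfies the first alternative in~\eqref{range_e}.
Its universal cover is $\wt{X}\!\times\!\P^r$, and its connected finite \'etale covers are
the products of those of~$X$ with~$\P^r$.
The claim thus follows from Theorem~\ref{main_thm}.
\end{proof}

\end{document}
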